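\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\aS}{\alpha_{\mathrm S}}
\newcommand{\me}{m_{\mathrm e}}
\newcommand{\mpr}{m_{\mathrm p}}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}

\title{The discrete Dirac spectrum of general-relativistic hydrogenic ions with anomalous magnetic moment, for every nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider a Dirac electron with anomalous magnetic moment in the Reissner--Weyl--Nordstr\"om spacetime of a naked point nucleus of charge $Ze$. For $Z\le45$, Kapengut, Kiessling, Ling and Tahvildar-Zadeh matched its non-negative eigenvalues with the orbitals of hydrogen. Here the whole discrete spectrum is classified for every $Z>0$ and throughout the naked singularity sector. Each eigenvalue decreases strictly with $Z$ and meets the negative continuum at a finite critical charge, with finite non-zero slope. For the empirical electron, the one-to-one correspondence with the hydrogen orbitals holds if and only if $Z\le147$. We also prove the conjectured convergence to the special-relativistic eigenvalues as Newton's constant tends to zero. For $Z\le147$ and realistic nuclear masses, gravity shifts a level with spin-orbit number $k$ by less than $10^{-28}k^4\me c^2$.
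\end{abstract}

\section{Introduction}

The bound states of the Dirac--Coulomb operator are labelled by a spin-orbit number $k\in\Z\setminus\{0\}$ and a radial number $N$. The pairs that occur are
\begin{equation}\label{labels}
k\le-1,\ N\ge0\qquad\text{and}\qquad k\ge1,\ N\ge1 ,
\end{equation}
and $N+|k|$ is the principal quantum number. We call these pairs \emph{hydrogenic}. For example, $(N,k)=(0,-1)$ is the orbital $1s_{1/2}$ and $(1,1)$ is $2p_{1/2}$. This description ends when $Z\aS$ exceeds $1$, where $\aS\approx1/137.036$ is the fine structure constant.

If the anomalous magnetic moment of the electron is included, the operator is essentially self-adjoint for all $Z$ \cite{Behncke,GST}, but its eigenvalues are no longer explicit. Kalf and Schmidt \cite{KS,Schmidt} determined their limits as the anomaly tends to zero. For the empirical anomaly, numerical computations \cite[Fig.~7.1]{Thaller}, \cite{KKLT,AA} indicate that the $2p_{1/2}$ level reaches $-\me c^2$ near $Z=147$, and that the $1s_{1/2}$ level does so between $Z=159$ and $160$.

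In general relativity the nucleus is described by the Reissner--Weyl--Nordstr\"om (RWN) spacetime, which has a naked singularity. Cohen and Powers \cite{CP} found that the singularity destroys essential self-adjointness. Belgiorno, Martellini and Baldicchi \cite{BMB} showed that a large enough anomalous moment restores it, and that there are then infinitely many eigenvalues in the gap $(-\me c^2,\me c^2)$.

Kapengut, Kiessling, Ling and Tahvildar-Zadeh \cite{KKLT} labelled these eigenvalues by winding numbers of a Pr\"ufer angle, following \cite{KT,KLT}. Their main theorem states that for $1\le Z\le45$ each hydrogenic pair labels exactly one eigenvalue, that this eigenvalue is non-negative, and that there are no other non-negative eigenvalues. It does not cover larger $Z$, and it does not exclude negative eigenvalues with $N=0$ and $k\ge1$. The same paper asks how the eigenvalue curves meet the negative continuum. It also conjectures that the eigenvalues converge to the special-relativistic ones as Newton's constant $G$ tends to zero.

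The closest later work that we know of is \cite{ZE}, which concerns Minkowski spacetime. It proves Thaller's conjecture on level crossings at zero energy, in corrected form. It also shows that eigenvalues are ordered by their winding numbers, and that for $k<0$ each eigenvalue curve attains every energy in the gap, exactly once under a restriction on the parameters. For $k>0$ it leaves open whether a curve can have additional zeros.

\subsection{Informal statement of the results}

The main result is Theorem~\ref{main}. For each $k$ there is an increasing sequence of critical charges, one for each $N\ge0$. The state $(N,k)$ exists precisely when $Z$ is below its critical charge, and there are no other states in the gap. The energy of each state decreases strictly with $Z$ and reaches $-\me c^2$ transversally at the critical charge. This holds with or without gravity.

For the empirical electron, the states that exist are exactly the hydrogenic ones \emph{if and only if} $Z\le147$, and all their energies are non-negative if $Z\le137$. Every known nucleus is therefore covered, and the range of the correspondence cannot be enlarged. Theorem~\ref{grav} proves the conjecture on the limit $G\to0$, with an explicit error bound.

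\subsection{Outline of the paper}

Sections~\ref{known} and~\ref{scal} fix the setting. The key step there is to measure the radius in units proportional to $Z$, after which the coupling enters the eigenvalue equation like a Sturm--Liouville spectral parameter. Section~\ref{pruf} sets up two-sided shooting, as in \cite{Schmidt,ZE}, but up to and including the lower edge of the gap. Section~\ref{form} counts windings with the quadratic form obtained by eliminating the lower spinor component, a device familiar from \cite{DES}. Section~\ref{barr} constructs barriers for all $k$ at once.

Section~\ref{crit} locates the first critical charge. It uses a Morse potential with an added exponential wall; the Morse potential alone was used by Schmidt \cite{Schmidt} for the limit of vanishing anomaly. Section~\ref{proof} assembles the main theorem. Section~\ref{zerog} treats the limit $G\to0$, and Section~\ref{out} concludes.

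\section{The discrete spectrum in the Reissner--Weyl--Nordstr\"om spacetime}

\subsection{Summary of known results}\label{known}

We use the units of \cite{KKLT}: energies are multiples of $\me c^2$ and lengths are multiples of $\hbar/\me c$. Let the nucleus have mass $A\mpr$, and let the anomalous moment be $a$ Bohr magnetons in size. Put
\[
\nu=Z\aS,\qquad \lambda=\tfrac12a\nu,\qquad \cG=\frac{G\me^2}{e^2},\qquad Z_*=\sqrt{\cG}\,\nu,\qquad A_*=\cG\aS\frac{\mpr}{\me}A .
\]
Our $\nu$ is $-\gamma$ in \cite{KKLT}. The Dirac Hamiltonian is a direct sum of copies of the operators
\[
K_k=\begin{pmatrix} f-\frac{\nu}{r}&-f^2\partial_r+f\big(\frac kr-\frac{\lambda}{r^2}\big)\\[2pt] f^2\partial_r+f\big(\frac kr-\frac{\lambda}{r^2}\big)&-f-\frac{\nu}{r}\end{pmatrix},\qquad f=\sqrt{1-\frac{2A_*}{r}+\frac{Z_*^2}{r^2}},
\]
acting in $L^2((0,\infty),f^{-2}dr)^2$, with $k\in\Z\setminus\{0\}$.

\begin{thm}[\cite{BMB}; for $G=0$ see \cite{Behncke,GST,Thaller}]\label{esa}
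Suppose that $0\le A_*<Z_*$ and $\lambda\ge\frac32Z_*$, or that $A_*=Z_*=0<\lambda$. Then each $K_k$ is essentially self-adjoint on $C_c^\infty(0,\infty)^2$, and the Dirac Hamiltonian has essential spectrum $(-\infty,-1]\cup[1,\infty)$.
\end{thm}

Both endpoints are therefore in the limit point case \cite{Weidmann}. Near either endpoint, the equation $K_k\psi=\e\psi$ has at most one square-integrable solution up to a factor. Moreover, $\e$ is an eigenvalue exactly when some non-zero solution is square-integrable near both.

\subsection{Rescaled variables and parameters}\label{scal}

Set
\[
\rho=\frac r\nu,\qquad x=\frac1\rho,\qquad b=\frac a2,\qquad g=\sqrt{\cG},\qquad \delta=\frac{A_*}{Z_*}=g\,\frac{\mpr}{\me}\frac AZ,\qquad f_0=\sqrt{1-\delta^2}.
\]
Then $f^2=1-2\delta gx+g^2x^2=(gx-\delta)^2+f_0^2$ no longer contains $\nu$, and
\begin{equation}\label{fb}
f\ge f_0,\qquad |df/dx|\le g,\qquad |f-1|\le gx .
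\end{equation}
We call $(a,g,\delta)$ \emph{admissible} if
\[
0\le g<1,\qquad 0\le\delta<1,\qquad a>0,\qquad a\ge3g ,
\]
and we assume this throughout. These are the hypotheses of Theorem~\ref{esa} together with $G\me^2<e^2$. Minkowski spacetime is the case $g=0$. We treat $\nu>0$ as a real variable and vary it at fixed $(a,g,\delta)$, that is, at fixed $A/Z$.

We call the parameters \emph{empirical} if
\begin{equation}\label{emp}
0.001159\le a\le0.001162,\qquad g\le10^{-15},\qquad \delta\le10^{-6}.
\end{equation}
This range contains both the measured anomaly and Schwinger's value $\aS/2\pi$. It also contains the true value $g\approx4.9\cdot10^{-22}$, with any mass number $A\le10^{12}Z$.

With $'=d/d\rho$, the equation $K_k(u,v)^T=\e(u,v)^T$ reads
\begin{equation}\label{sys}
u'=-wu+\nu Pv,\qquad v'=wv-\nu Qu,
\end{equation}
where
\[
w=\frac{kx-bx^2}{f},\qquad P=\frac{x+\e+f}{f^2},\qquad Q=\frac{x+\e-f}{f^2}.
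\]
None of $w,P,Q$ depends on $\nu$. We always take $-1\le\e<1$ unless stated otherwise. By \eqref{fb} and \eqref{sys},
\begin{equation}\label{Ppos}
P\ge\frac{(1-g)x}{f^2}>0,\qquad (uv)'=\nu(Pv^2-Qu^2).
\end{equation}

\subsection{The Pr\"ufer transformation}\label{pruf}

Write a non-zero real solution as $u=R\cos(\Omega/2)$, $v=R\sin(\Omega/2)$ with $R>0$. Then
\begin{equation}\label{Om}
\Omega'=2w\sin\Omega+\frac{2\nu}{f^2}\big(f\cos\Omega-x-\e\big).
\end{equation}
For $|\e|<1$, a \emph{saddles connector with winding number $N$}, in the terminology of \cite{KKLT}, is a solution of \eqref{Om} with $\Omega(0^+)=0$ and $\Omega(\infty)=-2\pi N-\arccos\e$. We normalize all amplitudes by $R(1)=1$.

\begin{lem}\label{ends}
Fix $k$, and let $(a,g,\delta,\nu,\e)$ range over a compact set of admissible parameters with $\nu>0$ and $-1\le\e<1$. There are positive constants $\rho_1,\rho_2,C,c_1$, uniform on this set, with the following properties.
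\begin{itemize}
\item[\rm(a)] Exactly one solution $\Omega^-$ of \eqref{Om} satisfies $|\Omega^-|\le\pi/2$ on $(0,\rho_1]$. It is the only solution with $\Omega(0^+)=0$, and it is the pointwise limit, as $\rho_0\to0$, of the solutions that vanish at $\rho_0$. Its amplitude satisfies $R^-\le C\rho^{5/4}$ on $(0,1]$.
\item[\rm(b)] Exactly one solution $\Omega^+$ satisfies $-\pi<\Omega^+<0$ on $[\rho_2,\infty)$. Its amplitude satisfies $R^+\le Ce^{-c_1\sqrt\rho}$ on $[1,\infty)$. If $\e>-1$, it is the only solution with $\Omega(\infty)=-\arccos\e$.
\item[\rm(c)] For each $\rho$, the values $\Omega^\pm(\rho)$ and $R^\pm(\rho)$ depend continuously on $(a,g,\delta,\nu,\e)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $g\le2b/3$, for large $x$ we have
\[
-\rho w\ge\frac{bx-k}{1+2bx/3},\qquad \frac{|P|+|Q|}{|w|}\le\frac{2+2(x+1)/f_0}{bx^2-kx}.
\]
As $\rho\to0$ the first bound tends to $3/2$ and the second to $0$. Choose $\rho_1$ so that $-\rho w\ge1.4$ and $\nu(|P|+|Q|)\le|w|/10$ on $(0,\rho_1]$. The quotient $y=v/u$ satisfies
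\[
y'=2wy-\nu Q-\nu Py^2 ,
\]
so $[-1,1]$ is forward invariant on $(0,\rho_1]$. The solutions with $y(\rho_0)=0$ therefore have a subsequential limit as $\rho_0\to0$, with $|y|\le1$ on $(0,\rho_1]$.

If $y_1,y_2$ are two solutions with this bound, then $|y_1-y_2|'\le-|w|\,|y_1-y_2|$. Since $\int_0^{\rho_1}|w|=\infty$, the difference is unbounded near $0$ unless it vanishes. This gives uniqueness, and convergence of the whole family. Each interval $[-\eta,\eta]$ with $0<\eta\le1$ is forward invariant for small enough $\rho$, so $y\to0$. Conversely, a solution with $y\to0$ satisfies $|y|\le1$ on $(0,\rho_1]$ by invariance. Finally,
\begin{equation}\label{growth}
u'/u=|w|+\nu Py\ge0.9\,|w|\ge\frac{5}{4\rho}\qquad\text{on }(0,\rho_1],
\end{equation}
which gives the bound on $R^-$.

(b) Choose $\rho_2\ge1$ and $c_0>0$ so that $P\ge c_0/\rho$ and $Q\le-c_0$ on $[\rho_2,\infty)$. On this interval \eqref{Ppos} gives
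\begin{equation}\label{uv}
(uv)'\ge\nu c_0\max\big(R^2/\rho,\ 2|uv|/\sqrt\rho\big)>0 .
\end{equation}
A solution with $u(n)=0$ thus has $uv<0$ on $[\rho_2,n)$. A subsequential limit as $n\to\infty$ has $uv\le0$ on $[\rho_2,\infty)$, and then $uv<0$ by \eqref{uv}. This proves existence.

For any solution with $uv<0$ on $[\rho_2,\infty)$, inequality \eqref{uv} yields
\[
|uv|\le Ce^{-4\nu c_0\sqrt\rho},\qquad \int_\rho^{\rho+1}R^2\le\frac{\rho+1}{\nu c_0}\,|uv|(\rho).
\]
The coefficients of \eqref{sys} are bounded on $[1,\infty)$, so the pointwise bound on $R^+$ follows. Two such solutions have a constant Wronskian that tends to $0$, which proves uniqueness.

Let $\e>-1$. As $\rho\to\infty$, the right side of \eqref{Om} tends uniformly to $2\nu(\cos\Omega-\e)$. On $[-\pi,0]$ this function is negative below $-\arccos\e$ and positive above it. A solution that stays in $(-\pi,0)$ must therefore converge to $-\arccos\e$. Conversely, a solution with this limit has $uv<0$ eventually, hence on all of $[\rho_2,\infty)$ by \eqref{uv}.

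(c) Along a convergent sequence of parameters, every subsequential limit of $\Omega^-$ satisfies $|\Omega|\le\pi/2$ on $(0,\rho_1]$. Every subsequential limit of $\Omega^+$ satisfies $-\pi\le\Omega\le0$ on $[\rho_2,\infty)$, and these inequalities are strict by \eqref{uv}. Uniqueness identifies the limits. The amplitudes then converge as well.
\end{proof}

Let $(u^\pm,v^\pm)$ be the corresponding solutions of \eqref{sys}, and define
\[
\Delta_k(\e,\nu)=\frac{\Omega^+(1)-\Omega^-(1)}{2\pi}.
\]
By Lemma~\ref{ends}(c), $\Delta_k$ is continuous in all parameters, including at $\e=-1$ and at $g=0$.

\begin{prop}\label{Delta}
\begin{itemize}
\item[\rm(a)] We have $\Delta_k>-1$. For an integer $N\ge0$, the function $u^-$ has at least $N+1$ zeros if and only if $\Delta_k>N$.
\item[\rm(b)] A number $\e\in[-1,1)$ is an eigenvalue of $K_k$ if and only if $\Delta_k(\e,\nu)\in\Z$, and it is then simple. For $\e>-1$, a saddles connector with winding number $N$ exists if and only if $\Delta_k=N$.
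\item[\rm(c)] The function $\Delta_k$ is $C^1$ on $[-1,1)\times(0,\infty)$. Let $(u,v)$ equal $(u^-,v^-)$ on $(0,1]$ and $(u^+,v^+)$ on $(1,\infty)$. Then
\[
\pi\,\partial_\e\Delta_k=\nu\int_0^\infty\frac{R^2}{f^2}\,d\rho>0,\qquad\text{and}\qquad \pi\,\partial_\nu\Delta_k=2\int_0^\infty Pv^2\,d\rho>0\quad\text{if }\Delta_k\in\Z .
\]
\end{itemize}
\end{prop}

\begin{proof}
For $N\in\Z$, the functions $\Omega^-+2\pi N$ and $\Omega^+$ both solve \eqref{Om}. Their difference $\Omega^+-\Omega^--2\pi N$ therefore has the sign of $\Delta_k-N$ at every $\rho$.

(a) At odd multiples of $\pi$ we have $\Omega'=-2\nu P<0$. Hence $\Omega^-<\pi$, and $u^-$ has at least $N+1$ zeros exactly when $\Omega^-+2\pi N$ eventually lies below $-\pi$. Since $\Omega^+>-\pi$ on $[\rho_2,\infty)$, the first fact gives $\Delta_k>-1$, and the second condition implies $\Delta_k>N$. Conversely, let $\Delta_k>N$. Then $\Omega^-+2\pi N<\Omega^+<0$ on $[\rho_2,\infty)$. By uniqueness in Lemma~\ref{ends}(b), $\Omega^-+2\pi N$ cannot remain above $-\pi$.

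(b) The two solutions are square-integrable at their respective endpoints, and they are proportional exactly when $\Delta_k\in\Z$. Now use the limit point property and Lemma~\ref{ends}.

(c) For solutions belonging to two parameter values, \eqref{sys} gives
\[
(u_1v_2-u_2v_1)'=-(\nu_2P_2-\nu_1P_1)v_1v_2-(\nu_2Q_2-\nu_1Q_1)u_1u_2+(w_2-w_1)(u_1v_2+u_2v_1).
\]
At $\rho=1$ we have $u_1v_2-u_2v_1=\sin\frac12(\Omega_2-\Omega_1)$. Integrate over $(0,1]$ for the minus solutions and over $[1,\infty)$ for the plus solutions. Dividing by the parameter increment and passing to the limit, we obtain
\begin{equation}\label{var}
\pi\,\partial\Delta_k=\int_0^\infty\big[\partial(\nu P)\,v^2+\partial(\nu Q)\,u^2-2(\partial w)\,uv\big]\,d\rho .
\end{equation}
For $\partial=\partial_\e$ or $\partial_\nu$ we have $\partial w=0$, and the other coefficients are $O(1+x)$. The bounds in Lemma~\ref{ends} then justify the limit by dominated convergence and show that the result is continuous.

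The formula for $\partial_\e\Delta_k$ follows at once, and $\pi\,\partial_\nu\Delta_k=\int(Pv^2+Qu^2)$. If $\Delta_k\in\Z$, then $uv$ is continuous at $\rho=1$ and vanishes at both ends. So $\int Qu^2=\int Pv^2$ by \eqref{Ppos}. This integral is positive, because $v\equiv0$ would force $Qu\equiv0$, whereas $Q<0$ for large $\rho$.
\end{proof}

\subsection{Counting windings with a quadratic form}\label{form}

Eliminating $v$ from \eqref{sys} gives a Sturm--Liouville equation for $u$. Its quadratic form is
\[
\qq[\varphi]=\int_0^\infty\Big(\frac{(\varphi'+w\varphi)^2}{P}-\nu^2Q\varphi^2\Big)d\rho ,
\]
which we consider on the space $\cD$ of real $H^1$ functions with compact support in $(0,\infty)$.

\begin{lem}\label{sturm}
Let $N\ge0$ be an integer.
\begin{itemize}
\item[\rm(a)] If $\qq$ is negative definite on an $(N+1)$-dimensional subspace of $\cD$, then $\Delta_k>N$.
\item[\rm(b)] Let $h>0$ be continuous. If $\qq[\varphi]\ge\int h\varphi^2d\rho$ on a subspace of $\cD$ of codimension at most $N$, then $\Delta_k<N$.
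\end{itemize}
\end{lem}

\begin{proof}
(a) On some compact interval the Dirichlet problem has at least $N+1$ negative eigenvalues. By Sturm's oscillation theorem, the solution that vanishes at the left end of this interval has $N+1$ further zeros. By the separation theorem $u^-$ has at least $N+1$ zeros, and Proposition~\ref{Delta}(a) applies.

(b) Suppose $\Delta_k\ge N$. Then $u=u^-$ has either at least $N+1$ zeros, or exactly $N$ zeros and is proportional to $u^+$. In both cases it has $N+1$ nodal intervals, at each end of which it vanishes or decays as in Lemma~\ref{ends}. On such an interval, with a cutoff $\chi$ at the ends $0$ and $\infty$ if they occur, \eqref{sys} gives
\[
\qq[\chi u]=\int\Big(\frac{\chi'^2u^2}{P}+\nu(\chi^2uv)'\Big)d\rho=\int\frac{\chi'^2u^2}{P}\,d\rho .
\]
By \eqref{Ppos}, $1/P=O(\rho+1/\rho)$. Let $\chi$ vary linearly on $[\eta,2\eta]$ and on $[1/\eta,2/\eta]$. The last integral then tends to $0$ with $\eta$, by Lemma~\ref{ends}. We obtain $N+1$ functions, supported on different nodal intervals, each with $\qq[\varphi]<\int h\varphi^2$. Their span meets the given subspace non-trivially, which is a contradiction.
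\end{proof}

\begin{prop}\label{infty}
For fixed $\nu$, $\Delta_k\to\infty$ as $\e\to1$. For fixed $\e$, $\Delta_k\to\infty$ as $\nu\to\infty$.
\end{prop}

\begin{proof}
At $\e=1$ and for $\rho\ge1$, the functions $P$ and $\rho Q$ are bounded below by positive constants, and $w=O(1/\rho)$. Take $0\ne\varphi\in\cD$ supported in $(1,2)$. For the dilate $\varphi(\cdot/L)$, the first term of $\qq$ is $O(1/L)$, while the second is at most a fixed negative number. Thus there are arbitrarily many dilates with disjoint supports and $\qq<0$. Any finite number of them still have $\qq<0$ for $\e$ near $1$, and Lemma~\ref{sturm}(a) applies.

Next, $f^2Q\ge(1-g)x-2>0$ for small $\rho$. On any finite-dimensional space of functions supported there, $\qq$ is negative definite once $\nu$ is large.
\end{proof}

The next result explains why the states with $N=0$ and $k\ge1$ are absent.

\begin{prop}\label{zero}
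Let $k\ge1$ and put $\e_k^*=1-\dfrac{(1-g)(2k-1)}{a+2g}$. If $\e\in[-1,1)$ and $\e>\e_k^*$, then $\Delta_k(\e,\nu)>0$ for every $\nu>0$.
\end{prop}

\begin{proof}
Let $\phi=\exp(-\int_1^\rho w)$, so that $\phi'+w\phi=0$. Then $\phi=O(\rho^{5/4})$ at $0$ and $\phi=O(\rho^{-k})$ at $\infty$. With the cutoffs used in Lemma~\ref{sturm}, we get $\qq[\chi\phi]\to-\nu^2\int Q\phi^2$. It therefore suffices to prove $\int Q\phi^2>0$.

Let $\langle\cdot\rangle$ denote the mean with respect to $\phi^2f^{-2}d\rho$. The identity $\int(\rho\phi^2/f)'d\rho=0$ and \eqref{fb} give
\[
2k=\Big\langle f+x\frac{df}{dx}+ax\Big\rangle\le1+(a+2g)\langle x\rangle .
\]
Hence $\langle x+\e-f\rangle\ge(1-g)\langle x\rangle+\e-1\ge\e-\e_k^*>0$, as required.
\end{proof}

\subsection{Barriers}\label{barr}

Put $s=bx$, and let a dot denote $\rho f\,d/d\rho$, so that $\dot s=-fs$. The quotient $Y=u/v=\cot(\Omega/2)$ satisfies $\dot Y=F(Y)$, where
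\[
F(Y)=2(s-k)Y+\nu p+\nu qY^2,\qquad p=\frac{x+\e+f}{xf},\qquad q=\frac{x+\e-f}{xf}.
\]
By a \emph{barrier} we mean a real $C^1$ function $Y$ on $(0,\infty)$ with $\dot Y\ge F(Y)$.

\begin{lem}\label{barrier}
If there is a barrier, then $\Delta_k<1$. If there is a negative barrier, then $\Delta_k\le0$.
\end{lem}

\begin{proof}
Define $\Theta\in(-2\pi,0)$ by $\cot(\Theta/2)=Y$. The cotangent is decreasing, so $\Theta$ is a subsolution of \eqref{Om}. A solution that vanishes at $\rho_0$ stays above $\Theta$ for $\rho\ge\rho_0$. By Lemma~\ref{ends}(a), $\Omega^-\ge\Theta$. Thus $\Omega^-+2\pi>0>\Omega^+$ for large $\rho$, which gives $\Delta_k<1$. If $Y<0$, then $\Omega^-\ge\Theta>-\pi$. So $u^-$ has no zero, and $\Delta_k\le0$.
\end{proof}

\begin{prop}\label{bounds}
\begin{itemize}
\item[\rm(a)] If $k\le-1$ and $\nu^2\le k^2f_0^2/(1+g)$, then $\Delta_k(-1,\nu)\le0$.
\item[\rm(b)] If $k\ge1$ and $\nu^2\le f_0^3(2k-f_0)/(1+g)$, then $\Delta_k(-1,\nu)<1$.
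\item[\rm(c)] If $k\le-1$ and $\nu\le|k|f_0$, then $\Delta_k(0,\nu)\le0$.
\item[\rm(d)] If $k\ge1$, $\nu\le f_0^2$ and $4\lambda\le f_0^2$, then $\Delta_k(0,\nu)<1$.
\end{itemize}
\end{prop}

\begin{proof}
At $\e=-1$, \eqref{fb} gives $p\le(1+g)/f_0$ and $q\le1/f_0$. For (a), take the constant $Y=-|k|f_0/\nu$. Then
\[
F(Y)\le-\frac{k^2f_0}{\nu}+\frac{\nu(1+g)}{f_0}\le0 .
\]
For (b), take $Y=f_0(2k-f_0-2s)/\nu$. Then
\[
F(Y)\le-f_0Y+\frac{\nu(1+g)}{f_0}\le\frac{2f_0^2s}{\nu}\le\dot Y .
\]

At $\e=0$ we have
\[
F(Y)=2(s-k)Y+\frac\nu f(1+Y^2)+\frac\lambda s(1-Y^2).
\]
For (c), take $Y=-1$. For (d), put
\[
S=\frac s{f_0},\qquad d=\frac{2k}{f_0}-2\ge0,\qquad h=\frac{2\sqrt\lambda}{f_0}\le1,\qquad \xi=2S-d-h,\qquad Y=1-\xi .
\]
Then $\dot Y=2fS\ge2f_0S$. Using $\nu/f\le f_0$ and $1-Y^2\le2\xi$, we find
\[
\frac{F(Y)}{f_0}\le(\xi+h-2)(1-\xi)+1+(1-\xi)^2+\frac{h^2\xi}{2S}=\xi+h-h\xi+\frac{h^2\xi}{2S}.
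\]
Consequently
\[
\frac{2S}{f_0}\big(\dot Y-F(Y)\big)\ge2S(d+h\xi)-h^2\xi=2Sd+h\xi(\xi+d).
\]
The last term is negative only when $-d<\xi<0$. In that case $h|\xi|\le d$ and $0<\xi+d<2S$, so the sum is still non-negative.
\end{proof}

\subsection{The first critical charge}\label{crit}

We now take $\e=-1$ and $k=\pm1$, and use the variable $\tau=-\ln s$. When $g=0$, the form $\qq$ is that of $L_k-(\nu^2-1)$ in $L^2(\mathbb R,d\tau)$, where
\[
L_k=-\frac{d^2}{d\tau^2}+s^2-(2k+1)s+\frac\kappa s,\qquad s=e^{-\tau},\qquad\kappa=a\nu^2 .
\]
This is the case $f=1$ of \eqref{qtau} below. The potential tends to $+\infty$ at both ends, so $L_k$ has discrete spectrum. We denote the eigenvalues of $L_1$ by $E_0<E_1<\cdots$.

\begin{lem}\label{crude}
Let $0.001333\le\kappa\le0.001355$. Then $L_{-1}\ge0.26$, $\,-1\le E_0<0$, and $E_2\ge0.2$.
\end{lem}

\begin{proof}
For a suitable $\tau_0$,
\[
s+\kappa/s=2\sqrt\kappa\cosh(\tau-\tau_0)\ge2\sqrt\kappa+\sqrt\kappa\,(\tau-\tau_0)^2 .
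\]
Comparison with the harmonic oscillator gives $L_{-1}\ge2\sqrt\kappa+\kappa^{1/4}>0.26$.

The factorization $L_1+1=(-\partial_\tau+1-s)(\partial_\tau+1-s)+\kappa/s$ shows that $E_0\ge-1$. With the trial function $se^{-s}$ it also gives $E_0\le-1+2\kappa<0$.

By the min-max principle, $E_2\ge0.2$ follows if $L_1\ge0.2$ with Dirichlet conditions on each of the following three intervals. We use the identity
\begin{equation}\label{mono}
L_1(e^{-s}s^m)=\big(-m^2+2(m-1)s+\kappa/s\big)e^{-s}s^m .
\end{equation}
\begin{itemize}
\item On $s>0.6$, the positive function $\phi=(s-0.6)e^{-s}$ satisfies $L_1\phi\ge0.2\,se^{-s}\ge0.2\,\phi$. Hence $L_1\ge0.2$ there.
\item On $0.06<s<0.6$ the potential is at least $-1.44$, so $L_1\ge\pi^2/(\ln10)^2-1.44>0.4$.
\item On $s<0.06$ write $s=0.06\,e^{-\theta}$ with $\theta>0$. Since $e^\theta\ge e^2\theta^2/4$, the potential is at least $-0.18+0.04\,\theta^2$. The half-line oscillator gives $L_1\ge-0.18+0.6>0.4$.\qedhere
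\end{itemize}
\end{proof}

Deciding the case $Z=147$ requires $E_1$ to within about one percent. We obtain it from a Floquet solution built with continued fractions. This method is classical for equations of Heun type; see \cite{AS} for a related spectral problem, and \cite{GHN} for exact quantization conditions for this family of potentials. All the estimates needed here are proved below.

\begin{prop}\label{E1}
If $0.001333\le\kappa\le0.001355$, then $0.1509<E_1<0.165$.
\end{prop}

\begin{proof}
Let $\mu=i\sigma$ with $0.395\le\sigma\le0.405$. By \eqref{mono}, the series
\[
U=e^{-s}s^\mu\sum_{n\in\Z}y_ns^n
\]
solves $L_1U=EU$ with $E=\sigma^2+z$ if
\begin{equation}\label{rec}
\big(n(n+2\mu)+z\big)y_n=2(n-2+\mu)\,y_{n-1}+\kappa\,y_{n+1}\qquad(n\in\Z).
\end{equation}

\emph{Step 1: solving the recurrence.} Consider the following equations for sequences $(T_n^\pm)_{n\ge1}$, in which $z=T_1^++T_1^-$:
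\begin{equation}\label{cf}
T_n^+=\frac{2\kappa(n-2+\mu)}{n(n+2\mu)+z-T_{n+1}^+},\qquad T_n^-=\frac{-2\kappa(n+1-\mu)}{n(n-2\mu)+z-T_{n+1}^-}.
\end{equation}
On the ball $\sup|T_n^\pm|\le3.3\kappa$ we have $|z-T_{n+1}^\pm|<0.014$. Since $|1\pm2\mu|>1.274$, the denominators have modulus at least $1.26$ for $n=1$, and at least $n^2-0.014$ for $n\ge2$. The right sides of \eqref{cf} therefore obey the bounds
\begin{equation}\label{Tb}
|T_1^+|\le1.72\kappa,\quad|T_1^-|\le3.25\kappa,\qquad|T_n^+|\le0.26\kappa,\quad|T_n^-|\le1.52\kappa\quad(n\ge2).
\end{equation}
They map the ball into itself, with Lipschitz constant at most $9.9\kappa/1.26<1$. So there is a unique fixed point, and it is continuous in $\sigma$. Define
\[
y_0=1,\qquad y_n=\frac{T_n^+}{\kappa}\,y_{n-1},\qquad y_{-n}=\frac{-T_n^-}{2(n+1-\mu)}\,y_{-n+1}\qquad(n\ge1).
\]
Substitution shows that \eqref{rec} holds. Both ratios tend to $0$, so the series converges for all complex $s\ne0$.

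Dropping $z-T_2^\pm$ from the denominators for $n=1$ replaces $z$ by
\[
\frac{2\kappa(\mu-1)}{1+2\mu}+\frac{2\kappa(\mu-2)}{1-2\mu}=-\frac{6\kappa}{1+4\sigma^2}.
\]
The error is at most $(1.72+3.25)\kappa\cdot0.014/1.274<10^{-4}$.

\emph{Step 2: $E$ is real.} The function $\tilde U=e^{-s}s^{-\mu}\sum\bar y_ns^n$ solves $L_1\tilde U=\bar E\tilde U$. Both $U\tilde U$ and $W=s(U\tilde U_s-\tilde UU_s)$ are single-valued in $s\ne0$, and $sW_s=(E-\bar E)U\tilde U$. Hence
\[
(E-\bar E)\oint_{|s|=0.02}U\tilde U\,\frac{ds}{s}=0 .
\]
For $n\ge1$ we have $|y_n|\le3.3^n$ and $|y_{-n}|\le\kappa^n$. On the circle this gives $|\sum y_ns^n-1|<0.15$, and likewise for $\bar y_n$. So $|U\tilde U-1|<1$ there, and the integral is not zero. Thus $E$ is real, and Step~1 gives
\begin{equation}\label{Erange}
-0.00511<z<0,\qquad 0.1509<E<0.165 .
\end{equation}

\emph{Step 3: the quantization condition.} Put
\[
\beta_n^\pm=\frac{z-T_{n+1}^\pm}{n(n\pm2\mu)},\qquad C_+=\frac{\Gamma(1+2\mu)}{\Gamma(\mu-1)\prod_{n\ge1}(1+\beta_n^+)},\qquad C_-=\frac{\Gamma(1-2\mu)}{\prod_{n\ge1}(1+\beta_n^-)}.
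\]
By \eqref{cf},
\[
y_n=\prod_{j=1}^n\frac{2(j-2+\mu)}{j(j+2\mu)(1+\beta_j^+)}\sim C_+\frac{2^nn^{-2-\mu}}{n!},\qquad y_{-n}=\prod_{j=1}^n\frac{\kappa}{j(j-2\mu)(1+\beta_j^-)}\sim C_-\frac{\kappa^nn^{2\mu}}{n!^2}.
\]
As $s\to\infty$, the positive weights $(2s)^n/n!$ concentrate at $n\sim2s$, with exponentially small tails. As $s\to0$, the weights $(\kappa/s)^n/n!^2$ concentrate in the same way at $n\sim\sqrt{\kappa/s}$. Therefore
\[
U\sim C_+2^{-\mu}\,\frac{e^s}{(2s)^2}\quad(s\to\infty),\qquad U\sim C_-\kappa^\mu\sum_{n\ge0}\frac{(\kappa/s)^n}{n!^2}\quad(s\to0).
\]

The solutions $U$ and $\tilde U$ have different multipliers around $s=0$. So $\operatorname{Re}U$ and $\operatorname{Im}U$ form a basis of the real solutions on $s>0$. At each end there is a square-integrable solution, and its coefficient of the growing term above must vanish. Up to a factor it is thus $\operatorname{Im}(e^{-i\vartheta}U)$, where $\vartheta=\arg(C_+2^{-\mu})$ at $s=\infty$ and $\vartheta=\arg(C_-\kappa^\mu)$ at $s=0$. Hence $E$ is an eigenvalue if these two arguments agree.

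Use $\Gamma(1+\mu)=\mu(\mu-1)\Gamma(\mu-1)$ and write $\omega(y)=\arg\Gamma(1+iy)$. Modulo $2\pi$, the difference of the two arguments is $\Phi+\mathcal E$, where
\[
\Phi=\sigma\ln\frac1{2\kappa}+2\omega(2\sigma)-\omega(\sigma)-\arctan\sigma-\frac\pi2,\qquad \mathcal E=\sum_{n\ge1}\big(\arg(1+\beta_n^-)-\arg(1+\beta_n^+)\big).
\]
Both are continuous in $\sigma$.

\emph{Step 4: a sign change.} We have $\sum_n|n(n\pm2\mu)|^{-1}<1.43$ and $|\beta_n^\pm|<0.011$. Replacing each $\arg(1+\beta)$ by $\operatorname{Im}\beta$ changes $\mathcal E$ by at most $\sum(|\beta_n^+|^2+|\beta_n^-|^2)<0.0005$. By \eqref{Tb}, the terms containing $T_{n+1}^\pm$ contribute at most $1.78\kappa\cdot1.43<0.0035$ in modulus. The terms containing the real number $z$ contribute
\[
z\sum_{n\ge1}\frac{4\sigma}{n(n^2+4\sigma^2)}\in(-0.015,\,0).
\]
Altogether $-0.019<\mathcal E<0.004$.

To evaluate $\Phi$ we use $\omega(y)=-\gamma_{\mathrm E}\,y+\sum_{n\ge1}\big(y/n-\arctan(y/n)\big)$, where $\gamma_{\mathrm E}$ is Euler's constant. Expanded in powers of $y$, the terms with $n\ge3$ form an alternating series, of which three terms suffice. The last three columns of the following table are correct to within $10^{-4}$.
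\[
\begin{array}{c|c|c|c|c}
\sigma&\sigma\ln(1/2\kappa)&\omega(2\sigma)&\omega(\sigma)&\arctan\sigma\\\hline
0.395&\le2.3413&-0.3035&-0.2051&0.3762\\
0.405&\ge2.3938&-0.3049&-0.2092&0.3848
\end{array}
\]
Thus $\Phi<-0.007$ at $\sigma=0.395$, and $\Phi>0.037$ at $\sigma=0.405$. So $\Phi+\mathcal E$ vanishes in between, and $L_1$ has an eigenvalue in the range \eqref{Erange}. By Lemma~\ref{crude} this eigenvalue is $E_1$.
\end{proof}

We now transfer these bounds to the curved spacetime.

\begin{prop}\label{transfer}
For empirical parameters,
\[
\Delta_1\big(-1,\sqrt{1.1508}\big)<1<\Delta_1\big(-1,\sqrt{1.166}\big),\qquad\Delta_{-1}\big(-1,\sqrt{1.166}\big)<0 .
\]
\end{prop}

\begin{proof}
For both values of $\nu$, the number $\kappa=a\nu^2$ lies in $[0.001333,0.001355]$. All integrals and norms in this proof refer to $d\tau=d\rho/\rho$. At $\e=-1$,
\begin{equation}\label{qtau}
\qq[\varphi]=\int\frac{\big(f\varphi_\tau+(k-s)\varphi\big)^2}{1+(f-1)/x}-\nu^2\int V\varphi^2,\qquad V=\frac1{f^2}-\frac{f^{-1}+f^{-2}}{x}.
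\end{equation}
By \eqref{fb}, the first denominator lies in $[1-g,1+g]$. Integration by parts gives
\[
\int\big(f\varphi_\tau+(k-s)\varphi\big)^2=\int f^2\varphi_\tau^2+\big[(k-s)^2-fs-f_\tau(k-s)\big]\varphi^2 .
\]
Put $\eta=g/b<2\cdot10^{-12}$. Then $|f-1|\le\eta s$ and $|f_\tau|\le\eta s$. So the bracket differs from $s^2-(2k+1)s+1$ by at most $3\eta(1+s^2)$, and
\[
1-10^{-12}\le f^2\le1+2\eta(1+s^2).
\]
Convexity gives $f^{-2}\ge1-2(f-1)$ and $f^{-1}+f^{-2}\ge2-3(f-1)$. Since $2/x=a/s$, it follows that
\[
1-2\eta s-f_0^{-2}\,\frac as\le V\le f_0^{-2}-\frac as+3g .
\]

Let $\ell$ be the quadratic form of $L_k$, and put $\cN[\varphi]=\int\varphi_\tau^2+(1+s^2+\kappa/s)\varphi^2$. The estimates above combine to
\begin{equation}\label{two}
-10^{-10}\,\cN[\varphi]\le\qq[\varphi]-\ell[\varphi]+(\nu^2-1)\|\varphi\|^2\le10^{-10}\Big(\cN[\varphi]+\int s^2\varphi_\tau^2\Big).
\end{equation}
Also $\cN[\varphi]\le2\ell[\varphi]+10\|\varphi\|^2$, because $(s-3)^2\ge0$.

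Take $k=1$ and $\nu^2=1.1508$. If $\varphi$ is orthogonal to the ground state of $L_1$, then $\ell[\varphi]\ge0.1509\|\varphi\|^2$, and \eqref{two} gives $\qq[\varphi]\ge10^{-5}\|\varphi\|^2$. Lemma~\ref{sturm}(b) yields $\Delta_1<1$. For $k=-1$ and $\nu^2=1.166$, the same argument with $L_{-1}\ge0.26$ and no orthogonality condition yields $\Delta_{-1}<0$.

Finally take $k=1$ and $\nu^2=1.166$. Let $\varphi$ be a unit vector in the span of the first two eigenfunctions of $L_1$. Then $\ell[\varphi]<0.165$, $\cN[\varphi]<11$ and $\|L_1\varphi\|\le1$. Integration by parts gives
\[
\int s^2\varphi_\tau^2=\int s^2\varphi\,L_1\varphi+\int(3s^3+2s^2-s^4-\kappa s)\varphi^2\le1+\max_{s>0}\big(3s^3+2s^2-\tfrac34s^4\big)<50 .
\]
So the upper bound on $\qq$ in \eqref{two} is below $-0.0009$ for all such $\varphi$. The eigenfunctions and their derivatives decay faster than any exponential in $\tau$, so this bound remains negative after a suitable cutoff. Lemma~\ref{sturm}(a) yields $\Delta_1>1$.
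\end{proof}

\subsection{Proof of the main result}\label{proof}

\begin{thm}\label{main}
Let $(a,g,\delta)$ be admissible. For each $k\in\Z\setminus\{0\}$ there are critical couplings
\[
0\le\nu_{0,k}<\nu_{1,k}<\nu_{2,k}<\cdots\to\infty ,
\]
depending on $(a,g,\delta)$, such that the following hold for every $\nu=Z\aS>0$.
\begin{itemize}
\item[\rm(i)] \emph{Classification.} A saddles connector with winding number $N$ exists for some $\e\in(-1,1)$ if and only if $N\ge0$ and $\nu<\nu_{N,k}$. It then exists for exactly one value $\e=\e_{N,k}(\nu)$. These values are all the eigenvalues of $K_k$ in $(-1,1)$. They are simple, increase strictly with $N$, and tend to $1$. The upper component $u$ of the eigenfunction has exactly $N$ zeros.

\item[\rm(ii)] \emph{Dependence on the charge.} On $(0,\nu_{N,k})$ the function $\e_{N,k}$ is $C^1$, and
\[
\frac{d\e_{N,k}}{d\nu}=-\frac2\nu\,\frac{\int_0^\infty Pv^2\,d\rho}{\int_0^\infty(u^2+v^2)f^{-2}\,d\rho}<0 .
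\]
As $\nu$ increases to $\nu_{N,k}$, it tends to $-1$, and its slope tends to a finite negative limit. The number $-1$ is an eigenvalue of $K_k$ if and only if $\nu$ is one of the $\nu_{N,k}$.

\item[\rm(iii)] \emph{Bounds.} We have
\[
\nu_{0,k}^2\ge\frac{k^2f_0^2}{1+g}\quad(k\le-1),\qquad\nu_{1,k}^2>\frac{f_0^3(2k-f_0)}{1+g}\quad(k\ge1).
\]
For $k\ge1$, the eigenvalue $\e_{0,k}$, if it exists, is at most $1-(1-g)(2k-1)/(a+2g)$. If $2a+5g\le1$, then $\nu_{0,k}=0$ for all $k\ge1$. If $\nu\le f_0^2$ and $4\lambda\le f_0^2$, then $\e_{N,k}$ exists and is non-negative for every hydrogenic pair $(N,k)$.

\item[\rm(iv)] \emph{The empirical electron.} Assume \eqref{emp}. Then
\[
147\,\aS<\nu_{1,1}<148\,\aS ,
\]
and $\nu_{1,1}$ is the smallest positive critical coupling over all $N$ and $k$. For integer $Z\ge1$, the pairs $(N,k)$ that occur in the discrete spectrum are exactly the hydrogenic pairs \eqref{labels} if and only if $Z\le147$. For $Z\le137$ all eigenvalues in the gap are non-negative.
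\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{Delta}(c), the function $\nu\mapsto\Delta_k(-1,\nu)$ has positive derivative wherever its value is an integer. It therefore takes each integer value at most once, crossing it upward. By Proposition~\ref{infty} it tends to $\infty$. For $N\ge0$, let $\nu_{N,k}$ be the point where it equals $N$, and put $\nu_{N,k}=0$ if there is no such point. In both cases
\begin{equation}\label{iff}
\Delta_k(-1,\nu)<N\iff\nu<\nu_{N,k}.
\end{equation}
Proposition~\ref{bounds}(a),(b) gives the two displayed bounds in (iii), so $\nu_{1,k}>0$ for every $k$. By continuity the sequence is strictly increasing. It is unbounded because $\Delta_k(-1,\nu)$ is finite for each $\nu$.

(i) For fixed $\nu$, the function $\e\mapsto\Delta_k(\e,\nu)$ is continuous and strictly increasing on $[-1,1)$. It exceeds $-1$ and tends to $\infty$. Thus it takes an integer value $N$ in $(-1,1)$ exactly when $N\ge0$ and \eqref{iff} holds, and it does so once. All assertions now follow from Proposition~\ref{Delta}(a),(b).

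(ii) The implicit function theorem and Proposition~\ref{Delta}(c) give the formula for the slope. Let $\bar\e\in[-1,1)$ be the limit of the decreasing function $\e_{N,k}$ at $\nu_{N,k}$. Then $\Delta_k(\bar\e,\nu_{N,k})=N=\Delta_k(-1,\nu_{N,k})$, so $\bar\e=-1$. Both partial derivatives of $\Delta_k$ are continuous and positive at that point, which gives the limit of the slope. The last assertion is Proposition~\ref{Delta}(b) at $\e=-1$.

(iii) The bound on $\e_{0,k}$ is Proposition~\ref{zero}. If $2a+5g\le1$, then $\e_k^*\le-1$ for all $k\ge1$, so $\e_{0,k}$ never exists. Under the last hypothesis, Proposition~\ref{bounds}(c),(d) gives $\Delta_k(0,\nu)\le N$ for every hydrogenic pair. Hence $\Delta_k(\cdot,\nu)$ takes the value $N$ in $[0,1)$.

(iv) By (iii), $\nu_{0,k}=0$ for $k\ge1$, $\nu_{0,k}^2>3.9$ for $k\le-2$, and $\nu_{1,k}^2>2.9$ for $k\ge2$. Proposition~\ref{transfer} gives
\[
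(147\aS)^2<1.1508<\nu_{1,1}^2<1.166<\min\big\{\nu_{0,-1}^2,\ (148\aS)^2\big\},
\]
where we used $137.035<1/\aS<137.037$. Thus for $Z\le147$ every hydrogenic pair occurs and no other pair does, while for $Z\ge148$ the pair $(1,1)$ is missing. For $Z\le137$ we have $\nu<0.9998<f_0^2$ and $4\lambda<f_0^2$, so the last assertion of (iii) applies.
\end{proof}

\begin{rem}\rm
The main theorem of \cite{KKLT} assumes the physical value of $g$, together with $\aS/2<\nu<1/3.03$, $\delta<1/10$ and $\frac32Z_*\le\lambda<\aS/2\pi$. These imply $a<2/\pi$, $\nu<f_0^2$ and $4\lambda<f_0^2$. That theorem is therefore contained in parts (i) and (iii). For $g=0$, part (ii) removes the restriction in the uniqueness statement of \cite[Thm.~2.4]{ZE}. It also rules out the additional zeros left open after \cite[Thm.~1.1]{ZE}. For $g=\delta=0$, the bound $\nu_{1,k}^2>2k-1$ matches Schmidt's first exceptional coupling \cite{Schmidt}.
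\end{rem}

\begin{rem}\rm
In \cite[\S4.2]{KKLT} it is inferred from \cite{KTT} that $-\me c^2$ cannot be an eigenvalue in the naked singularity sector. Part (ii) shows that it is an eigenvalue at the critical couplings. The reason is that $P>0>Q$ for large $\rho$ even at $\e=-1$, which produces the decay in Lemma~\ref{ends}(b). This localization at threshold is well known for extended nuclei in flat spacetime \cite{ZP}.
\end{rem}

\section{Switching off gravity}\label{zerog}

A superscript $0$ refers to Minkowski spacetime, with the same $a$ and $\nu$. Sending $G$ to $0$ with all masses and charges fixed sends $(g,\delta)$ to $(0,0)$.

\begin{thm}\label{grav}
\begin{itemize}
\item[\rm(a)] Fix $a>0$, $k$ and $N\ge0$. As $G\to0$ we have $\nu_{N,k}\to\nu_{N,k}^0$. If $\nu<\nu_{N,k}^0$, then $\e_{N,k}(\nu)$ exists for small $G$ and converges to $\e^0_{N,k}(\nu)$. If $\nu>\nu_{N,k}^0$, it does not exist for small $G$.
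\item[\rm(b)] Assume \eqref{emp}, $1\le Z\le147$ and $A\le3Z$. Then for every hydrogenic pair,
\[
|\e_{N,k}-\e^0_{N,k}|\le2\cdot10^{14}\,\cG\,k^4 .
\]
For the true value $\cG\approx2.4\cdot10^{-43}$, this is less than $10^{-28}k^4$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The function $\Delta_k^0(-1,\cdot)-N$ is negative below $\nu_{N,k}^0$ and positive above it. If $\nu<\nu^0_{N,k}$, then $\Delta_k^0(\cdot,\nu)-N$ changes sign in the same way at $\e_{N,k}^0$. By Lemma~\ref{ends}(c), each of these strict inequalities persists for small $G$. Together with \eqref{iff} and the monotonicity in $\e$, this proves (a).

(b) Replace $G$ by $tG$ with $0\le t\le1$. The parameters remain empirical, so $\e_{N,k}$ exists for all $t$. Along this path
\[
f^2=1+t(g^2x^2-2\delta gx),\qquad|\partial_tf|\le\frac{\cG}{f}\Big(5510\,x+\frac{x^2}2\Big),
\]
because $\delta g=\cG(\mpr/\me)A/Z\le5510\,\cG$. Since $b/g$ is large, we have $-\rho w\ge100$ near $\rho=0$, uniformly in $t$. By \eqref{growth}, $R^-=O(\rho^{90})$. Hence \eqref{var} also holds for $\partial=\partial_t$, and the integrals below converge.

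Let $\langle\cdot\rangle$ be the mean with respect to $R^2f^{-2}d\rho$ for the eigenfunction at time $t$. We have
\[
|\partial_tP|,\ |\partial_tQ|\le\frac{|\partial_tf|}{f^2}\Big(1+\frac{2(x+1)}f\Big),\qquad|\partial_tw|\le\frac{|\partial_tf|}{f^2}\big(|k|x+bx^2\big).
\]
Dividing \eqref{var} by $\pi\,\partial_\e\Delta_k$ gives
\begin{equation}\label{rate}
\Big|\frac{d\e_{N,k}}{dt}\Big|\le\frac{\cG}{f_0^2}\Big\langle\Big(5510\,x+\frac{x^2}2\Big)\Big(3+2x+\frac{|k|x+bx^2}\nu\Big)\Big\rangle .
\end{equation}
The polynomial on the right has degree four and positive coefficients. By H\"older's inequality its mean is at most its value at $X=\langle x^4\rangle^{1/4}$.

To bound $X$, note that \eqref{sys} implies
\[
\tfrac12(u^2-v^2)'=-wR^2+2\nu(x+\e)f^{-2}uv .
\]
Multiply by $x^2/f$ and integrate by parts. By \eqref{fb}, $|(x^2/f)'|\le(2x^3+3gx^4)/f^2$, so
\[
\big(b-\tfrac32g\big)\langle x^4\rangle\le(|k|+1)\langle x^3\rangle+\frac\nu{f_0}\langle x^3+x^2\rangle .
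\]
Here $\nu/f_0<1.073$ and $b-\frac32g>5.79\cdot10^{-4}$. Thus
\[
5.79\cdot10^{-4}X^2\le(|k|+2.073)X+1.073 ,
\]
which gives $X\le5400|k|$. Since $1/\nu<137.04$, the two factors in \eqref{rate}, evaluated at $X$, are at most $4.5\cdot10^7k^2$ and $3.1\cdot10^6k^2$. Integration over $0\le t\le1$ completes the proof.
\end{proof}

\section{Summary and Outlook}\label{out}

\subsection{Summary}

The discrete spectrum has been classified for every nuclear charge, including negative energies. A single family of critical couplings determines which states exist. For the empirical electron the spectrum has the orbital structure of hydrogen exactly up to $Z=147$, and $2p_{1/2}$ is the first orbital to be lost. For these nuclei the gravitational level shift obeys an explicit, non-perturbative bound. The numerical input to the proofs consists of arithmetic and the values of elementary and gamma functions; no differential equation is integrated numerically.

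\subsection{Outlook}

Several questions remain open. We have shown that all eigenvalues are non-negative for $Z\le137$, but we have not found the largest such $Z$; numerically the first zero occurs near $Z=145$ \cite{KKLT}. We have not ordered eigenvalues that belong to different $k$, so the identification of the ground state is not settled here. The factor $k^4$ in Theorem~\ref{grav}(b) comes from a crude moment bound and is probably removable. Finally, by Theorem~\ref{grav}(b) the exact zero-energy crossings of \cite{ZE} can be disturbed only very slightly by gravity for $Z\le147$. We do not know whether they remain exactly at zero energy.

\end{document}
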